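\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}

\title{A short elementary proof of a superlogarithmic saving\\ for Oddtown modulo composite numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell$ have $\omega\ge2$ distinct prime divisors. Zhao proved that an $\ell$-Oddtown on $n$ points has at most $\omega n-\Omega_\ell(\log n\log\log n)$ members, using the polynomial Freiman--Ruzsa theorem. We give a short proof by the polynomial method that uses no additive combinatorics. It also improves the saving to $(\log n)^{7/6-o(1)}$.
\end{abstract}

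\section{Introduction}

A family $\A$ of subsets of $[n]$ is an \emph{$\ell$-Oddtown} if $\ell\nmid|A|$ for all $A\in\A$, and $\ell$ divides $|A\cap B|$ for all distinct $A,B\in\A$. Let $f_\ell(n)$ be the largest size of such a family, and let $\omega$ be the number of distinct prime divisors of $\ell$. Logarithms are to base $2$.

\paragraph{Previous results.}
Berlekamp \cite{Ber} and Graver \cite{Gra} proved $f_2(n)=n$. The same holds for every prime power modulus, which gives $f_\ell(n)\le\omega n$ in general \cite{BF}. Now let $\omega\ge2$. Szegedy \cite[Ex.~1.1.28]{BF} obtained a logarithmic saving for $\ell=6$. Bukh, Chao and Zheng \cite{BCZ} proved
\[
\omega n-O_\ell\bigl(n^{\frac{\omega-2}{\omega-1}}(\log n)^{C_\ell}\bigr)\le f_\ell(n)\le\omega n-2\omega\log n+11,
\]
and improved the coefficient $2\omega$ slightly when $\ell$ has two distinct odd prime divisors. The best previous upper bound is due to Zhao \cite{Zhao}: for some $c_\ell>0$ and all large $n$,
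\begin{equation}\label{eq:zhao}
f_\ell(n)\le\omega n-c_\ell\log n\log\log n.
\end{equation}
Zhao's proof is the only one we know of. It rests on the polynomial Freiman--Ruzsa theorem in odd characteristic, due to Gowers, Green, Manners and Tao \cite{GGMT}. That theorem is the input to a submatrix lemma of Bhowmick, Dvir and Lovett \cite{BDL}, which in turn is the input to a rectangle recursion in the style of Nisan and Wigderson \cite{NW}.

\paragraph{What is new.}
We prove \eqref{eq:zhao} without any of these three ingredients, and in a stronger form.

\begin{theorem}\label{thm:main}
Let $\ell$ have $\omega\ge2$ distinct prime divisors, the largest being $p$, and let $\gamma<\frac32-\frac1p$. Then for all sufficiently large $n$,
\[
f_\ell(n)\le\omega n-(\log n)^\gamma.
\]
\end{theorem}

Since $p\ge3$, every $\gamma<7/6$ is allowed. Thus Theorem~\ref{thm:main} implies \eqref{eq:zhao} for every $\ell$ with $\omega\ge2$. As in \cite{Zhao}, the bound comes from comparing ranks in two characteristics. For a set $X$ of integer vectors, let $\rk_pX$ be the dimension of its span modulo $p$.

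\begin{theorem}\label{thm:rank}
Let $p$ be an odd prime, let $\gamma<\frac32-\frac1p$, and let $t$ be sufficiently large in terms of $p$ and $\gamma$. If $X\subseteq\{0,1\}^n$ consists of $t$ vectors that are linearly independent over $\Q$, then $\rk_pX\ge(\log t)^\gamma$.
\end{theorem}

The corresponding bound in \cite{Zhao} is $\Omega_p(\log t\log\log t)$. Our proof has two steps. A dimension count gives a polynomial that vanishes to order $k$ on the span of any $k$ of the vectors (Section~\ref{sec:poly}). Differentiating this polynomial shows that many of the vectors lie in one subspace of codimension at least $k$ (Section~\ref{sec:subspace}). If $\rk_pX$ were small, we could repeat this until the rank became negative.

\paragraph{Tools.}
Write $\binom d{\le D}=\sum_{i\le D}\binom di$. Apart from basic algebra, we use only three textbook facts.
\begin{itemize}
\item The Sauer--Shelah lemma \cite{Sau,She}, in a weak form: if $V\subseteq\{0,1\}^d$ and $|V|>(d+1)^s$, then $V$ projects onto $\{0,1\}^S$ for some set $S$ of $s$ coordinates.
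\item Lucas's congruence: $\binom{pc+x}{ph+y}\equiv\binom ch\binom xy\pmod p$ for $p$ prime, $c,h\ge0$ and $0\le x,y<p$.
\item A nonzero polynomial in $k$ variables of degree less than $|F|$ over a finite field $F$ is nonzero at some point of $F^k$.
\end{itemize}

\paragraph{Sources of ideas.}
The reduction in Section~\ref{sec:reduction} follows Szegedy and \cite{BCZ,Zhao}, but does not need the prime-power orthogonality lemma of \cite{BCZ}. The polynomial $G$ in Lemma~\ref{lem:binomial} is a generalized binomial polynomial of the kind studied by Bhargava \cite{Bha}. Vanishing to high order is the theme of the method of multiplicities \cite{DKSS}. The differentiation in Lemma~\ref{lem:subspace} is the idea behind Terracini's lemma on secant varieties. Grouping $k$-tuples of vectors by their sum has been used to bound matching vector families; see Saraogi \cite{Sar} and the references there. No result from these sources is needed below.

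\section{Theorem~\ref{thm:rank} implies Theorem~\ref{thm:main}}\label{sec:reduction}

Write $\ell=q_1\cdots q_\omega$, where the $q_i$ are powers of distinct primes $p_i$ and $p_1=p$. Identify the members of an $\ell$-Oddtown $\A$ with their incidence vectors. Put $\A_i=\{x\in\A:q_i\nmid x\cdot x\}$, so that $\A=\A_1\cup\dots\cup\A_\omega$.

\emph{If $Y\subseteq\A\setminus\A_i$ is linearly independent modulo $p_i$, then $\A_i\cup Y$ is linearly independent over $\Q$.}
Otherwise there is a relation $\sum_{x\in\A_i\cup Y}c_xx=0$ whose coefficients are integers with greatest common divisor $1$. Taking the inner product with $x\in\A_i$ gives $q_i\mid c_x(x\cdot x)$, so $p_i\mid c_x$. Reducing the relation modulo $p_i$ now gives $p_i\mid c_x$ for $x\in Y$ as well, a contradiction.

Taking $Y=\emptyset$ shows that each $\A_i$ is independent over $\Q$, and so has at most $n$ members. The same then holds for $X=\A_2\setminus\A_1$. Taking $i=1$ and a largest $Y\subseteq X$ that is independent modulo $p$ gives $|\A_1|\le n-\rk_pX$. Therefore
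\[
|\A|\le|\A_1|+|X|+(\omega-2)n\le\omega n-(n-|X|)-\rk_pX.
\]
If $|X|<n/2$, we have saved $n/2$. Otherwise, apply Theorem~\ref{thm:rank} with a positive exponent $\gamma'\in(\gamma,\frac32-\frac1p)$. For large $n$ it gives $\rk_pX\ge(\log(n/2))^{\gamma'}\ge(\log n)^\gamma$. \qed

\section{An auxiliary polynomial}\label{sec:poly}

From now on, $p$ is a fixed odd prime. The first lemma lowers the degree of a binomial coefficient by a factor of about $2/p$. This is a gain because $p>2$.

\begin{lemma}\label{lem:binomial}
For every integer $r\ge0$ there is a polynomial $Q_r\in\Q[z]$ of degree at most $2r/p+1$ such that, for every integer $z\ge0$ with $z\equiv0$ or $1\pmod p$, the value $Q_r(z)$ is an integer congruent to $\binom zr$ modulo $p$.
\end{lemma}

\begin{proof}
Write $r=ph+y$ with $0\le y<p$, and put
\[
G(z)=\frac1{p^h\,h!}\prod_{i=0}^{h-1}(z-pi)(z-pi-1).
\]
Then
\[
G(pc)=\binom ch\prod_{i=0}^{h-1}(pc-pi-1),\qquad
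G(pc+1)=\binom ch\prod_{i=0}^{h-1}(pc-pi+1).
\]
These are integers congruent to $(-1)^h\binom ch$ and $\binom ch$, respectively. By Lucas's congruence we may take
$Q_r(z)=\bigl((-1)^h\binom0y(1-z)+\binom1yz\bigr)G(z)$.
\end{proof}

For $J\subseteq[d]$, write $v^J=\prod_{i\in J}v_i$ and $\partial_J=\prod_{i\in J}\partial/\partial y_i$. We say that a multilinear polynomial $b\in\F_p[y_1,\dots,y_d]$ \emph{vanishes to order $k$ on the span of $u_1,\dots,u_k$} if
\begin{equation}\label{eq:restriction}
(\partial_Jb)(\lambda_1u_1+\dots+\lambda_ku_k)\in\F_p[\lambda_1,\dots,\lambda_k]
\end{equation}
is the zero polynomial whenever $|J|<k$. The vectors $u_j$ need not be distinct.

\begin{lemma}\label{lem:poly}
Let $U\subseteq\{0,\dots,p-1\}^d$ and $V\subseteq\{0,1\}^d$ satisfy $u\cdot v\equiv0$ or $1\pmod p$ for all $u\in U$ and $v\in V$. Let $k,s,N,D$ be positive integers with
\begin{equation}\label{eq:conditions}
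D\ge2k+\frac{2N}p,\qquad |V|>(d+1)^s,\qquad \binom sN>\binom d{\le D}.
\end{equation}
Then some nonzero multilinear $b\in\F_p[y_1,\dots,y_d]$ vanishes to order $k$ on the span of any $u_1,\dots,u_k\in U$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\Z^V$ be the group of integer-valued functions on $V$ that are given by rational polynomials of degree at most $D$. Since $v_i^2=v_i$ on $V$, this free abelian group has rank at most $\binom d{\le D}$. Hence its image in $\F_p^V$ is a subspace of dimension at most $\binom d{\le D}$.

By the Sauer--Shelah lemma, $V$ projects onto $\{0,1\}^S$ for some $S$ of size $s$. So the $\binom sN$ monomials $v^I$ with $I\subseteq S$ and $|I|=N$ are linearly independent in $\F_p^V$. One of them, say $v^I$, lies outside the image of $\Lambda$. We can therefore choose $\beta_v\in\F_p$, for $v\in V$, such that
\begin{equation}\label{eq:beta}
\sum_v\beta_vv^I\ne0,\qquad \sum_v\beta_vg(v)=0\quad\text{for all }g\in\Lambda.
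\end{equation}
Define the multilinear polynomial
\[
P(y)=\sum_v\beta_v\prod_{i=1}^d(1+y_i)^{v_i}.
\]
Its coefficient of $y^I$ is $\sum_v\beta_vv^I\ne0$. Let $b$ be the nonzero homogeneous part of $P$ of lowest degree. Then $\deg b\le N$.

Fix $u_1,\dots,u_k\in U$ and $J$ with $|J|<k$. We must show that \eqref{eq:restriction} is zero, and we may assume $|J|\le\deg b$. Differentiating $P$ gives
\[
\prod_{i\in J}(1+y_i)\cdot(\partial_JP)(y)=\sum_v\beta_vv^J\prod_{i=1}^d(1+y_i)^{v_i}.
\]
Substitute $y_i=\prod_{j=1}^k(1+\lambda_j)^{(u_j)_i}-1$, and compare the terms of degree $\deg b-|J|$ in $\lambda$. Since $y$ equals $\sum_j\lambda_ju_j$ plus terms of degree at least $2$, on the left we obtain exactly \eqref{eq:restriction}. The right side becomes $\sum_v\beta_vv^J\prod_j(1+\lambda_j)^{u_j\cdot v}$. By Lemma~\ref{lem:binomial}, its coefficient of $\lambda_1^{r_1}\cdots\lambda_k^{r_k}$ is
\[
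\sum_v\beta_vv^J\prod_{j=1}^k\binom{u_j\cdot v}{r_j}
=\sum_v\beta_vv^J\prod_{j=1}^kQ_{r_j}(u_j\cdot v)\qquad\text{in }\F_p.
\]
When $\sum_jr_j=\deg b-|J|\le N$, the polynomial $v^J\prod_jQ_{r_j}(u_j\cdot v)$ has degree at most $|J|+2N/p+k\le D$ in $v$. It is integer-valued on $V$, so it lies in $\Lambda$, and the coefficient is zero by \eqref{eq:beta}.
\end{proof}

\section{From the polynomial to a subspace}\label{sec:subspace}

\begin{lemma}\label{lem:subspace}
Let $d,k\ge1$ and let $U\subseteq\F_p^d$ be nonempty. Suppose that a nonzero multilinear $b\in\F_p[y_1,\dots,y_d]$ vanishes to order $k$ on the span of any $u_1,\dots,u_k\in U$. Then some subspace of $\F_p^d$ of dimension at most $d-k$ contains at least $(pd)^{-d/k}|U|$ elements of $U$.
\end{lemma}

\begin{proof}
Take a field $F\supseteq\F_p$ with $d<|F|\le pd$. For each $w\in F^d$, fix a smallest set $J_w$ with $(\partial_{J_w}b)(w)\ne0$. Such a set exists because some $\partial_Jb$ is a nonzero constant. Define the subspace
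\[
T_w=\bigl\{u\in\F_p^d:\ u\cdot(\nabla\partial_{J_w\setminus\{i\}}b)(w)=0\ \text{ for all }i\in J_w\bigr\}.
\]
In the equation indexed by $i$, the $i$th coordinate of $u$ has coefficient $(\partial_{J_w}b)(w)\ne0$. The other coordinates in $J_w$ have coefficient zero, as $b$ is multilinear. So an element of $T_w$ is determined by its coordinates outside $J_w$, and $\dim T_w\le d-|J_w|$.

We claim that any $u_1,\dots,u_k\in U$ lie in a common $T_w$ with $|J_w|\ge k$. Let $J$ be a smallest set for which \eqref{eq:restriction} is a nonzero polynomial. By hypothesis $|J|\ge k$. This polynomial has degree at most $d<|F|$, so it is nonzero at some $\lambda^*\in F^k$. Put $w=\sum_j\lambda_j^*u_j$. Then $|J_w|=|J|$. For each $i\in J_w$, the minimality of $|J|$ gives the polynomial identity
\[
(\partial_{J_w\setminus\{i\}}b)(\lambda_1u_1+\dots+\lambda_ku_k)=0.
\]
Differentiating these identities with respect to $\lambda_j$ at $\lambda^*$ gives $u_j\in T_w$, as claimed.

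Counting $k$-tuples now yields $|U|^k\le(pd)^d\max_w|U\cap T_w|^k$, where the maximum is over the $w$ with $|J_w|\ge k$. Take $k$th roots.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}

We may assume $\gamma=\frac32-\frac1p-\varepsilon$ with $0<\varepsilon<\frac12$. Asymptotic notation refers to $t\to\infty$ with $p$ and $\varepsilon$ fixed. Put
\[
L=\log t,\qquad k=\lceil L^{1-1/p}\rceil,\qquad m=\lceil L^{1/2-\varepsilon}\rceil.
\]
Since $mk\ge L^\gamma$, it suffices to derive a contradiction from $\rk_pX<mk$.

\begin{claim}
Every $Y\subseteq X$ with $|Y|\ge\sqrt t$ has a subset $Y'$ with
\[
|Y'|\ge(pmk)^{-m}|Y|\qquad\text{and}\qquad\rk_pY'\le\rk_pY-k.
\]
\end{claim}

\begin{proof}
Let $d=\rk_pY$, so $1\le d<mk$. Let $M$ be the matrix whose rows are the vectors of $Y$, and choose $d$ rows that form a basis of its row space modulo $p$. Let $U\subseteq\{0,\dots,p-1\}^d$ consist of the coordinate vectors of the rows of $M$ in this basis; thus $|U|=|Y|$. Let $V\subseteq\{0,1\}^d$ consist of the restrictions of the columns of $M$ to the chosen rows.

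The entry of $M$ in a row with coordinates $u$ and a column with restriction $v$ is congruent to $u\cdot v$. Hence $u\cdot v\equiv0$ or $1\pmod p$, and each column of $M$ is determined by its restriction. Since $M$ has rank $|Y|$ over $\Q$, it has at least $|Y|$ distinct columns. So $|V|\ge\sqrt t$.

We check \eqref{eq:conditions} for
\[
s=\Bigl\lfloor\frac L{4\log L}\Bigr\rfloor,\qquad N=pak,\qquad D=2(a+1)k,\qquad\text{where }a=\lceil1/\varepsilon\rceil.
\]
The first condition holds with equality. The second holds because $(d+1)^s<L^{2s}\le\sqrt t$. For the third, note that $s/N=L^{1/p-o(1)}$, so
\begin{align*}
\binom sN&\ge(s/N)^N=L^{(a-o(1))k},\\
\binom d{\le D}&\le m^D(1+1/m)^d\le m^De^k=L^{((a+1)(1-2\varepsilon)+o(1))k},
\end{align*}
and $(a+1)(1-2\varepsilon)<a-1$.

By Lemmas~\ref{lem:poly} and~\ref{lem:subspace}, some subspace of dimension at most $d-k$ contains at least $(pd)^{-d/k}|U|\ge(pmk)^{-m}|Y|$ elements of $U$. Let $Y'$ consist of the corresponding rows.
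\end{proof}

Finally, $(pmk)^{m^2}=2^{O(L^{1-2\varepsilon}\log L)}\le\sqrt t$. Starting from $X$, we can therefore apply the claim $m$ times without the size falling below $\sqrt t$. The resulting set has rank at most $\rk_pX-mk<0$, a contradiction. This proves Theorem~\ref{thm:rank}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
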